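# The third largest volume of Kähler manifolds with positive Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\omega)$ be a compact Kähler manifold of dimension $n\ge4$ with $\mathrm{Ric}(\omega)\ge(n+1)\omega$. We prove that, unless $X$ is $\mathbb P^n$, the quadric $Q^n$ or $\mathbb P^1\times\mathbb P^{n-1}$, its volume is at most that of the Kähler–Einstein metric on $\mathbb P^2\times\mathbb P^{n-2}$. Equality characterizes that metric. We also settle dimension three. In particular, we determine the third largest anticanonical volume of K-semistable Fano manifolds.

## 1. Introduction

Fujita [Fu] proved that a K-semistable Fano $n$-fold satisfies $(-K_X)^n\le(n+1)^n$, with equality only for $\mathbb P^n$. Zhang [Zh] extended this to Kähler metrics with $\mathrm{Ric}(\omega)\ge(n+1)\omega$. Li and Miao [LM] showed that the second largest K-semistable volume is $2n^n$.

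The best previous result under the Ricci bound is due to Li, Miao and Zhang [LMZ]. If $X\not\cong\mathbb P^n$, then
$$\mathrm{vol}(X,\omega)\le\frac{2n^n}{(n+1)^n}\,\mathrm{vol}(\mathbb P^n,\omega_{FS}),$$
with equality only for the Kähler–Einstein metrics on $Q^n$ and $\mathbb P^1\times\mathbb P^{n-1}$.

The later work I know of also concerns the first two values. Lyu and Zhang [LZ] quantize Fujita's bound. The preprint [OA] announces the ordinary double point gap, which extends the bound $2n^n$ to singular K-semistable Fano varieties. Neither is used here.

We determine the next value. Put
$$B_3=48,\qquad B_n=(-K_{\mathbb P^2\times\mathbb P^{n-2}})^n=\tfrac92\,n(n-1)^{n-1}\quad(n\ge4).$$
Call $X$ *extremal* if $n\ge4$ and $X\cong\mathbb P^2\times\mathbb P^{n-2}$, or if $n=3$ and $X$ is $(\mathbb P^1)^3$ or the flag threefold $\mathbb P(T_{\mathbb P^2})$.

**Theorem 1.1.** *Let $(X,\omega)$ be a compact Kähler manifold of dimension $n\ge3$ with $\mathrm{Ric}(\omega)\ge(n+1)\omega$. If $X$ is not biholomorphic to $\mathbb P^n$, $Q^n$ or $\mathbb P^1\times\mathbb P^{n-1}$, then*
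$$\mathrm{vol}(X,\omega)\le\frac{B_n}{(n+1)^n}\,\mathrm{vol}(\mathbb P^n,\omega_{FS}).$$
*Equality holds if and only if $X$ is extremal and $\mathrm{Ric}(\omega)=(n+1)\omega$.*

For $n=3,4,5$ the constants $54,\,512,\,6250$ of [LMZ] become $48,\,486,\,5760$. As $n\to\infty$, the volume ratio above which $X$ is classified drops from $2/e\approx0.736$ to $9/(2e^2)\approx0.609$.

The theorem follows from an algebraic statement. For an ample $\mathbb R$-divisor class $L$, let $\delta(L)=\inf_E A(E)/S_L(E)$. Here $E$ runs over prime divisors over $X$, $A$ is the log discrepancy, and $S_L(E)=\frac1{L^n}\int_0^\infty\mathrm{vol}(L-tE)\,dt$.

**Theorem 1.2.** *Let $X$ be a Fano manifold of dimension $n\ge3$, other than $\mathbb P^n$, $Q^n$ and $\mathbb P^1\times\mathbb P^{n-1}$. Let $L$ be an ample $\mathbb R$-divisor class such that $-K_X-L$ is nef and $\delta(L)\ge1$. Then $L^n\le B_n$. Equality holds if and only if $X$ is extremal and $L=-K_X$.*

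Taking $L=-K_X$ gives the third largest volume of K-semistable Fano manifolds. For $n\ge4$ this appears to be new even for Kähler–Einstein manifolds.

*Theorem 1.2 implies Theorem 1.1.* The class $L=\frac{n+1}{2\pi}[\omega]$ satisfies the hypotheses by [LMZ, Prop. 2.5]. If $L=-K_X$, the semipositive form $\mathrm{Ric}(\omega)-(n+1)\omega$ is exact, hence zero. ∎

**Method.** We follow Fujita in bounding volumes by counting jets, and Li–Miao in using weighted blow-ups along minimal rational curves. There are two new ingredients.

* A nonzero second fundamental form of the variety of minimal rational tangents obstructs sections on the weighted normal cone of the curve. This replaces the split model of [LM] by a quadric or a quintic del Pezzo variety (§3).
* When the minimal curves are conics, we use a second family of curves, which need not be free. Smoothing combs gives a constraint on jets along the divisor that they sweep out (§6).

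Horizontal curves and combs go back to Kollár–Miyaoka–Mori (see [Ko]). Differentiation of sections at a very general point is the idea of Ein–Küchle–Lazarsfeld [EKL]. Decimals in the proofs are evaluations of explicit elementary expressions.

## 2. Tools

From now on, $X$ is Fano, $L$ is ample, $-K_X-L$ is nef and $\delta(L)\ge1$. Until §8 we assume $n\ge4$. Write
$$V=L^n,\qquad m=n-1,\qquad g(j)=\frac{j^j}{j!},\qquad e_j=\frac{g(j+1)}{g(j)}=\Big(1+\frac1j\Big)^j,$$
and $B=B_n=\frac92nm^m=n!\,g(3)g(m)$. The sequence $e_j$ is strictly increasing and satisfies the classical inequality
$$\frac e{2j+2}<e-e_j<\frac e{2j+1}.\tag{2.1}$$
Since $(2n^n-m^n)/(nm^m)=2e_m-1+1/n$, we obtain
$$\tfrac32n^n<B,\qquad 2n^n-m^n<B.\tag{2.2}$$
We write $|a|$ for the sum of the entries of $a$, and $t_+=\max(t,0)$.

### Rational curves

The *degree* of a curve is its anticanonical degree. A *family* is an irreducible component of $\mathrm{RatCurves}^n(X)$. A dominating family is *locally unsplit* if its members through a general point form a proper variety. A curve $f:\mathbb P^1\to X$ of degree $d$ is *standard* if
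$$f^*T_X=\mathcal O(2)\oplus\mathcal O(1)^{d-2}\oplus\mathcal O^{q},\qquad q=n+1-d.$$

Consider a dominating family with standard general member. The closure $\mathcal C_p\subset\mathbb P(T_pX)$ of its tangent directions at a general point $p$ has pure dimension $d-2$. We call it the VMRT (variety of minimal rational tangents). We use the following known results.

**(F1)** A dominating family of minimal degree, denoted $l_X\ge2$, is locally unsplit. A locally unsplit dominating family has standard general member [Ko, IV.2], and its VMRT has smooth normalization [Ke, HM]. If its degree is $n+1$, then $X\cong\mathbb P^n$ [CMS].

**(F2)** Suppose the VMRT of a locally unsplit dominating family of degree $d$ is a union of linear spaces. Then there are a $\mathbb P^{d-1}$-bundle $\mathcal P\to Y$ and a dominant, generically finite morphism $u:\mathcal P\to X$ taking lines in the fibres birationally to members of the family [Ar, §3]. The ramification divisor has degree zero on these lines. After shrinking $Y$, we may therefore take $Y$ smooth and $u$ étale.

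**(F3)** If $\rho(X)=1$ and the VMRT of a minimal degree family is a smooth quadric hypersurface, then $X\cong Q^n$ [Mo].

**(F4)** If $n\ge3$, $\rho(X)\ge2$ and $l_X=n$, then $X$ is the blow-up of $\mathbb P^n$ along a smooth hypersurface of degree $a\le n$ in a hyperplane [CD, Thm. 1.4]. For these manifolds, the proof of [LMZ, Prop. 5.3] gives
$$(-K_X)^n=\frac{an^n-(n+1-a)^n}{a-1}\quad(a\ge2),\qquad \delta(L)^nL^n\le\frac{1+\sqrt2}{(3/2)^{3/2}}\,n^n<\tfrac32n^n\quad(a=1).$$
For $n\ge4$, (2.2) then gives $V<B$.

**(F5)** Let $Z\subset X$ be a submanifold of codimension $q\ge1$ with trivial normal bundle, and let $E$ be the exceptional divisor of its blow-up. If $-K_X-(q+1)E$ is nef on the blow-up, then $X\cong Z\times\mathbb P^q$ [LMZ, Prop. B.1, with zero boundary].

### Counting sections

Put $H_N=H^0(X,-NK_X)$. Let $v$ be a positive multiple of a divisorial valuation. Let $G_N=\bigoplus_jG_{N,j}$ be the graded space associated with the filtration of $H_N$ by $v$. A measure $\nu$ on $[0,\infty)$ is a *model* for $v$ if
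$$\limsup_{N\to\infty}\frac{n!}{N^n}\sum_{j<Nt}\dim G_{N,j}\le\nu([0,t])\qquad\text{for all }t.$$

**Lemma 2.1.** *If $\nu$ is a model for $v$, then $V$ is at most the total mass of $\nu$. Moreover, for every $T>A(v)$,*
$$V\le\frac1{T-A(v)}\int(T-h)_+\,d\nu(h).$$

*Proof.* The first assertion follows from $V\le(-K_X)^n$.

Let $L'$ be an ample $\mathbb Q$-class with $L-L'$ ample. For sufficiently divisible $N$, multiply by a section of $N(-K_X-L')$ that does not vanish along the centre of $v$. This embeds $H^0(NL')$ in $H_N$ and preserves $v$. Letting $L'\to L$ gives $\mathrm{vol}(L;v\ge t)\ge V-\nu([0,t])$. Since $\delta(L)\ge1$,
$$A(v)V\ge\int_0^T\big(V-\nu([0,t])\big)\,dt=TV-\int(T-h)_+\,d\nu.\qquad∎$$

Suppose $v$ is monomial in local coordinates at a point, with positive rational weights. Then $A(v)$ is the sum of the weights, and $G_N$ is a space of polynomials, spanned by the initial forms of sections. Suppose the leading exponents of $G_N$, for some monomial order, lie in $N\Omega$ for a polyhedron $\Omega\subset\mathbb R_+^n$. Then the push-forward of $n!$ times Lebesgue measure on $\Omega$ by the weight function is a model. In this case we also call $\Omega$ a model.

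**Lemma 2.2.** *Let $U\subset X$ be a small open set on which $K_X$ is trivialized, and let $Z\subset U$ be a connected submanifold. Let $z^p$ be coordinates centred at $p\in Z$, depending holomorphically on $p$. Let $v_p$ be the monomial valuation in $z^p$ with fixed positive rational weights. For very general $p\in Z$ the following hold.*

1. *Every $s\in H_N$ with $v_p(s)\ge j$ extends to a holomorphic family $s_{p'}\in H_N$ with $v_{p'}(s_{p'})\ge j$, for $p'\in Z$ near $p$.*
2. *If $z^p=z-z(p)$ for fixed coordinates $z$, and $\partial/\partial z_i$ is tangent to $Z$, then $G_N$ is stable under $\partial/\partial z_i$.*
3. *Suppose $Z=U$ and $z^p=(a,b)$, where the variables $a$ have weight $1$ and the variables $b$, if any, have weight $2$. Then $G_N$ is stable under each $\partial/\partial b_i$, and $G_N\cap\mathbb C[a]$ is stable under each $\partial/\partial a_i$. If a curve of degree $d$ has a smooth branch at $p$ with tangent vector $(\xi,0)$, then every element of $G_{N,j}\cap\mathbb C[a]$ with $j>Nd$ vanishes at $\xi$.*

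*Proof.* The condition $v_p(s)\ge j$ is a finite linear system depending holomorphically on $p$. It has constant rank off a proper analytic subset. Only countably many pairs $(N,j)$ matter, so (1) follows.

Write $s_{p'}=\sigma(p',z^{p'})$ and differentiate in $p'$ along $\eta\in T_pZ$. The result is an element of $H_N$, equal to
$$(\eta\sigma)(p,z^p)+\theta\big(\sigma(p,\cdot)\big),$$
where $\theta$ is a vector field with value $-\eta$ at $p$. The first term has valuation at least $j$. Hence $G_N$ is stable under the lowest weight part of $\theta$, which has negative weight. This proves (2).

In (3), for $\eta=\partial/\partial b_i$ this lowest weight part is $-\partial/\partial b_i$. For $\eta=\partial/\partial a_i$ it is $-\partial/\partial a_i+\sum_l\lambda_l(a)\,\partial/\partial b_l$ with $\lambda_l$ linear. This proves the stability assertions.

Finally, a section with initial form $P(a)$ restricts to the branch as $P(\xi)t^j+O(t^{j+1})$. If $j>Nd$, this restriction is zero. ∎

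## 3. Nonlinear VMRT

**Proposition 3.1.** *Suppose a dominating family has standard general member of degree $d$, where $3\le d\le n-1$. If its VMRT is not a union of linear spaces, then $V<B$.*

The family need not be locally unsplit. The proof occupies this section.

### The weighted normal cone

Let $f$ be a general member. Over the two affine charts of $\mathbb P^1$, the formal neighbourhood of the immersion $f$ has rings $\mathbb C[t][[x,y]]$ and $\mathbb C[t'][[x',y']]$, where $x=(x_1,\dots,x_{d-2})$ and $y=(y_1,\dots,y_q)$. By the splitting of the normal bundle, we can arrange
$$t'\equiv1/t\pmod{(x,y)},\qquad x'\equiv x/t,\quad y'\equiv y\pmod{(x,y)^2}.$$
Consider a term $t^iR(x)$ of $y'$ with $R$ quadratic. It can be absorbed into $y$ if $i\ge0$, and into $y'$ if $i\le-2$. Thus we may assume
$$y'\equiv y+Q(x)/t\pmod{(x)^3+(y)(x,y)},\tag{3.1}$$
where $Q=(Q_1,\dots,Q_q)$ consists of quadratic forms.

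Up to a nonzero factor, $Q$ is the second fundamental form of the VMRT at the tangent direction of $f$ at $t=0$. To see this, take a deformation fixing $f(0)$. It has the form
$$x=\varepsilon\xi t+O(\varepsilon^2),\qquad y=\varepsilon^2\eta(t)+O(\varepsilon^3),\qquad\eta(0)=0,$$
with $\xi$ arbitrary. Regularity of $y'$ at $t=\infty$ forces $\eta=-Q(\xi)t$. The tangent direction is therefore $(1,\ \varepsilon\xi+O(\varepsilon^2),\ -\varepsilon^2Q(\xi)+O(\varepsilon^3))$, as claimed.

A variety with vanishing second fundamental form is linear. So we may assume $Q_1\ne0$.

Give $t$ weight $0$, the $x_i$ weight $1$, $y_1$ weight $2$, and $y_2,\dots,y_q$ weight $\ell$. We take $\ell=2$, with one exception. If $q=2$ and $Q_1,Q_2$ are dependent, we arrange $Q_2=0$ and take $\ell=3$.

By (3.1), the gluing respects these weights. They define a valuation $v$ centred on the curve, with $A(v)=d+\ell(q-1)$. Each element of $G_{N,j}$ is a polynomial $P(t,x,y)$ of weight $j$ such that $t^{-Nd}P$ is polynomial in $(t',x',y')$ under the associated graded gluing.

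### The quadric model

The graded gluing translates $y_2,\dots,y_q$ by functions of $t,x,y_1$. So the lexicographically top coefficient of $P$, as a polynomial in $y_2,\dots,y_q$, is unchanged by this translation. This coefficient is a section of $\mathcal O(Nd)$ on the space glued by
$$t'=1/t,\qquad x'=x/t,\qquad y_1'=y_1+Q_1(x)/t.$$
That space is the open set $\{(t_0,t_1)\ne0\}$ of the quadric
$$\{t_0w_1-t_1w_0=Q_1(x)\}\subset\mathbb P^{d+1},$$
via $t=t_1/t_0$, $y_1=w_0/t_0$ and $y_1'=w_1/t_1$. The quadric is projectively normal and the complement of the open set has codimension two. So the sections are the elements of degree $Nd$ in its homogeneous coordinate ring.

After a linear change of $x$, this ring is free of rank two over a polynomial ring in $d+1$ variables of weights $2,2,0,0,1,\dots,1$. Let $\theta$ be uniformly distributed on the simplex $\{\theta\in\mathbb R_+^{d+1}:|\theta|=1\}$, and put $s=d(\theta_1+\theta_2-\theta_3-\theta_4)$. We obtain the model
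$$\int\psi\,d\nu=2\,n!\,g(d)\ \mathbb E\int_{\mathbb R_+^{q-1}}\psi(d+s+\ell|b|)\,db.$$
Lemma 2.1 with $T=d+\ell q$ gives $V\le n!\,g(d)g(q)M$, where $M=2\,\mathbb E\big(1-\frac s{\ell q}\big)_+^q$. Hence $V<B$ whenever
$$M<R(d,q):=\frac{g(3)\,g(d+q-2)}{g(d)\,g(q)}.\tag{3.2}$$
The function $R$ is symmetric, and
$$R(d,2)=\tfrac94,\qquad R(d,3)=e_d,\qquad \frac{R(d,q+1)}{R(d,q)}=\frac{e_{d+q-2}}{e_q}\ge1.$$

The variable $s$ is symmetric about $0$. Multiplying $\theta$ by an independent $\mathrm{Gamma}(d+1)$ variable gives independent standard exponential variables. It follows that
$$\mathbb E s^{2i}=(2i)!\,(i+1)\,\kappa_i,\qquad\kappa_i=\prod_{l=1}^{2i}\frac d{d+l}.$$

**Case $q=2$, $\ell=3$.** Here $M\le2+\frac29\kappa_1<\frac94$.

**Case $q=3$.** For $z\ge0$ we have $(z-1)_+^3\le\frac{27}{256}z^4$. Therefore
$$M\le2+\tfrac23\kappa_1+\tfrac3{512}\kappa_2<2+\frac{0.68\,d}{d+3}<e_d.$$
The last inequality is checked directly for $d=3,4$, and follows from (2.1) for $d\ge5$.

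**Case $q\ge4$.** Put $\rho_1=1-\frac1q$ and $\rho_2=(1-\frac1q)(1-\frac2q)(1-\frac3q)$. The even part of $(1+z/q)_+^q$ has fourth derivative at most $\rho_2\cosh z$. So this even part is at most $1+\rho_1z^2/2+\rho_2(\cosh z-1-z^2/2)$. Since $\sum_{i\ge2}(i+1)4^{-i}=\frac5{18}$, taking $z=s/2$ gives
$$M\le\overline M(d,q):=2+\kappa_1\rho_1+\tfrac59\kappa_2\rho_2.$$
Both $\overline M$ and $R$ increase in $d$ and in $q$. In each box below, we evaluate $\overline M$ at the upper corner (possibly at infinity) and $R$ at the lower corner.

| $d$ | 3 | 3 | 4–5 | 4–5 | 6–9 | 6–9 | ≥10 | ≥10 | ≥10 | ≥10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $q$ | 4–6 | ≥7 | 4–6 | ≥7 | 4–6 | ≥7 | 4 | 5–6 | 7–9 | ≥10 |
| $\overline M<$ | 2.40 | 2.51 | 2.53 | 2.72 | 2.68 | 2.95 | 2.81 | 2.99 | 3.15 | 3.56 |
| $R>$ | 2.44 | 2.54 | 2.56 | 2.75 | 2.70 | 3.03 | 2.84 | 3.04 | 3.34 | 3.64 |

This proves (3.2) in these three cases.

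### The quintic model

It remains to treat $q=2$ with $Q_1,Q_2$ independent. Then $d=m$ and $n\ge5$.

Choose a point of $\mathbb P^{d-3}$ at which $Q_1\ne0$ and $Q_2/Q_1$ has nonzero differential. After linear changes of $x$ and $y$, we have
$$Q_1\equiv x_1^2\pmod{(x_2,\dots,x_{d-2})},\qquad Q_2\equiv x_1x_2\pmod{(x_2,\dots,x_{d-2})^2}.$$
Rescaling $x_2,\dots,x_{d-2}$ and $y_2$ degenerates $Q$ to $(x_1^2,x_1x_2)$. The polynomials of weight $j$ satisfying the gluing condition are the sections of a vector bundle on $\mathbb P^1$ that depends algebraically on $Q$. By semicontinuity, it suffices to count them for $Q=(x_1^2,x_1x_2)$.

Let $W$ be the $n$-dimensional cone, with extra variables $x_3,\dots,x_{d-2}$, over the hyperplane section $\{p_{14}+p_{23}=0\}$ of $\mathrm{Gr}(2,5)$. The Plücker relations identify the glued space with $\{(p_{12},p_{13})\ne0\}\subset W$, via
$$(t,x_1,x_2,y_1,y_2)=\frac{(p_{13},p_{14},p_{15},p_{24},p_{25})}{p_{12}},\qquad(y_1',y_2')=\frac{(p_{34},p_{35})}{p_{13}}.$$
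The locus $p_{12}=p_{13}=0$ in the Grassmannian consists of two Schubert varieties of codimension two. Neither lies in the hyperplane. Since $W$ is arithmetically Cohen–Macaulay, the sections in question form the degree $Nd$ part of its homogeneous coordinate ring.

In particular $V\le5m^n$. This is less than $B$ when $n=5$, so assume $n\ge6$.

The coordinate $p_{ij}$ has weight $\omega_i+\omega_j-1$, where $\omega=(0,1,1,2,2)$. The bigraded Hilbert series of $W$ equals that of the Plücker ring with $n-6$ variables of weight $1$ adjoined. Count standard monomials, using the five maximal chains of Plücker coordinates. To leading order, we get five polynomial rings in $n+1$ variables. After subtracting $1$, their weights are
$$(-1,-1,1,1,2,0,\dots,0)\ \text{ once},\qquad(-1,-1,1,1,1,2,0,\dots,0)\ \text{ four times}.$$

Let $\sigma_1,\dots,\sigma_5$ be the linear forms with these coefficients, evaluated at a uniform point of the standard $n$-simplex. A model is $m^n$ times the sum of the laws of $m+m\sigma_i$.

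Let $\zeta_i$ be the same forms evaluated at independent standard exponential variables. Then $\zeta_i$ is distributed as $\sigma_i$ times an independent variable of mean $n+1$. By Jensen's inequality,
$$\sum_i\mathbb E\big(7-(n+1)\sigma_i\big)_+\le\sum_i\mathbb E(7-\zeta_i)_+=21+\sum_i\mathbb E(\zeta_i-7)_+.$$
A standard exponential variable $\epsilon$ satisfies $\mathbb E(2\epsilon-a)_+\le2e^{-a/2}$ for all real $a$. Applying this to the variable with coefficient $2$ bounds the last sum by
$$2e^{-7/2}\Big(\frac{16}9+4\cdot\frac{32}9\Big)=32e^{-7/2}<1.$$
Apply Lemma 2.1 with $A(v)=m+2$ and $T=m+\frac{7m}{n+1}$. It gives
$$V\le\frac{22\,m^{n+1}}{5n-9}\le\frac{22}5\,nm^m<B.$$
This proves Proposition 3.1. ∎

## 4. Linear VMRT and the equality case

**Proposition 4.1.** *Suppose $X$ has a locally unsplit dominating family of degree $d$, where $3\le d\le n-1$. Then $V\le B$, and equality implies $X\cong\mathbb P^2\times\mathbb P^{n-2}$.*

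*Proof.* By Proposition 3.1 we may assume that (F2) applies. Let $P\cong\mathbb P^{d-1}$ be a fibre of $\mathcal P\to Y$. Put $Z=u(P)$ and $v=\mathrm{ord}_Z$, so that $A(v)=q$.

The blow-up of $P$ in $\mathcal P$ has exceptional divisor $E=P\times\mathbb P^{q-1}$, and
$$G_{N,j}\subset H^0\big(E,\mathcal O(Nd,j)\big).$$
As in [LM, §3], Lemma 2.1 with $T=q+1$ gives $V\le n!\,g(d)g(q+1)$. Now $d+(q+1)=n+2$, and $g$ is strictly log-convex. Hence $V\le B$, and equality requires $d\in\{3,n-1\}$.

Suppose $V=B$. Then the following is impossible:

> $(*)$ There are $z\in E$, $\varepsilon>0$ and a nonempty open interval $I\subset(0,q+1)$ such that every element of $G_{N,j}$ with $j/N\in I$ vanishes to order at least $\varepsilon N$ at $z$.

Indeed, after shrinking $I$ and $\varepsilon$, this imposes at least $cN^{n-1}$ independent conditions for each such $j$, with $c>0$. That lowers the model on $I$ and makes our bound strict.

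If $Z$ is singular, then $u^{-1}(Z)$ has a second local branch at some point of $P$. Its strict transform meets $E$. When $v(s)\ge j$, the divisor $\mathrm{div}(u^*s)-jE$ has multiplicity at least $j$ along this strict transform. This gives $(*)$.

So $Z$ is smooth. The étale map $P\to Z$ is then an isomorphism, and $Z$ has trivial normal bundle.

Suppose $-K_X-(q+1)E$ is negative on a curve $\Gamma\subset\mathrm{Bl}_ZX$. Then $\Gamma$ meets $E$. Also, for some $\eta>0$ and all $j/N$ in an interval just below $q+1$, every $\Delta\in|-NK_X-jE|$ satisfies $\Delta\cdot\Gamma\le-\eta N$.

Let $\mu=\mathrm{mult}_\Gamma\Delta$. The $\mu$-th derivative of an equation of $\Delta$ is a nonzero section of $\mathrm{Sym}^\mu\Omega^1\otimes\mathcal O(\Delta)$ on the normalization of $\Gamma$, where $\Omega^1$ is the cotangent bundle of the blow-up. On that curve, embed $\Omega^1$ in a sum of copies of a line bundle of degree $c'>0$. Then $\mu c'\ge\eta N$, which again gives $(*)$.

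Thus $-K_X-(q+1)E$ is nef, and (F5) gives $X\cong\mathbb P^{d-1}\times\mathbb P^q$. ∎

## 5. Families of degree $n$

The next statement sharpens [LM, Prop. 2.11], which gives the bound $2n^n$ when $\rho(X)=1$ and $l_X=n$.

**Proposition 5.1.** *Suppose $X$ has a locally unsplit dominating family of degree $n$, and $l_X\in\{2,n\}$. If $X$ is neither $Q^n$ nor $\mathbb P^1\times\mathbb P^{n-1}$, then $V<B$.*

*Proof.* Let $p$ be very general and take $v=\mathrm{ord}_p$. The VMRT is a reduced hypersurface $\{\Phi=0\}$ of some degree $\gamma$. By Lemma 2.2(3), all derivatives of order less than $j-Nn$ of an element of $G_{N,j}$ vanish on it. So $\Phi^{j-Nn}$ divides that element when $j>Nn$.

**Case $\gamma\ge3$.** Counting forms gives
$$V\le\int_0^\infty n\big(t-\gamma(t-n)_+\big)_+^m\,dt=\frac\gamma{\gamma-1}\,n^n<B.$$

**Case of an irreducible quadric.** An irreducible quadric is normal, so this one is smooth by (F1). If $l_X=n$, apply (F3) or (F4).

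If $l_X=2$, then by Lemma 2.2(3) the elements of $G_{N,j}$ also have multiplicity at least $j-2N$ at the tangent direction of a curve of degree $2$. For $j>Nn$, the quotient by $\Phi^{j-Nn}$ has degree $2Nn-j$ and multiplicity at least $N(n-2)$ there. Hence
$$V\le\int_0^nn\big(t^m-(t-2)_+^m\big)dt+\int_0^2n\big((n-t)^m-(n-2)^m\big)dt=2n^n-4m(m-1)^m.$$
This is at most $2n^n-m^n<B$.

**Case of a union of hyperplanes.** Apply (F2), so that $Y$ is a curve, and fix a fibre $P_0$. The variety $P_0\times_X\mathcal P$ is étale over $P_0$ and proper over $Y$. If it dominated $Y$, a general fibre would be a projective $(n-2)$-fold immersed in $\mathbb P^{n-1}$ with trivial normal bundle. This is impossible because $T_{\mathbb P^{n-1}}$ is ample.

So $u(P_0)$ is disjoint from the image of a general fibre. The corresponding divisors are linearly equivalent. They define a fibration $X\to\mathbb P^1$ whose general fibre $P$ is an étale image of $\mathbb P^{n-1}$, hence is $\mathbb P^{n-1}$. In particular $\rho(X)\ge2$, and by (F4) we may assume $l_X=2$.

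Now take $v=\mathrm{ord}_P$. A moving curve of degree $2$ cannot lie in a general fibre, so it meets $P$. Hence $G_{N,j}=0$ for $j>2N$.

By (F5), $-K_X-2P$ is negative on some extremal ray. The divisor $P$ is positive on this ray, so the fibres of its contraction have dimension at most one. By [Wi, Thm. 1.2], such a contraction is a conic bundle or the blow-up of a smooth centre of codimension two.

* For a conic bundle, $P$ has degree at least $2$ on the fibres. So $G_{N,j}=0$ for $j>N$.
* For a blow-up with exceptional divisor $D$, a nontrivial fibre $C$ satisfies $-K_X\cdot C=1$, $D\cdot C=-1$ and $P\cdot C\ge1$. So every member of $|-NK_X-jP|$ contains $(j-N)_+D$, and $D|_P\ne0$.

In both cases $\dim G_{N,j}\le h^0\big(\mathbb P^{n-1},\mathcal O(Nn-(j-N)_+)\big)$. Therefore
$$V\le\int_0^2n\big(n-(t-1)_+\big)^m\,dt=2n^n-m^n<B.\qquad∎$$

## 6. Families of degree two

**Proposition 6.1.** *If every locally unsplit dominating family has degree $2$, then $V<B$.*

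The proof occupies this section and the next.

**Lemma 6.2.** *Let $\xi_1,\xi_2$ be pointwise independent holomorphic vector fields on a small open subset of $X$. Suppose that, at a general point, $\xi_1$ is tangent to a curve of degree $2$, and one of the following holds:*

* *(a) $\xi_2$ is also tangent to a curve of degree $2$;*
* *(b) infinitely many directions in $\langle\xi_1,\xi_2\rangle$ are tangent to curves of degree $3$.*

*Tangency refers to smooth branches. Then $V<B$.*

*Proof.* Choose coordinates $(a_1,a_2,b)$ centred at $p$, holomorphically in $p$, with $\partial/\partial a_i=\xi_i$ at $p$. Give $a$ weight $1$ and $b$ weight $2$. Then $A(v)=2n-2$.

Use a lexicographic order with the variables $b$ first. Let $b^\beta a^\alpha$ be the leading monomial of $P\in G_{N,j}$. By Lemma 2.2(3), $P'=\partial_b^\beta P$ is an element of $G_N\cap\mathbb C[a]$ containing the monomial $a^\alpha$.

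The form $\partial_{a_2}^{\alpha_2}P'$ has degree $\alpha_1$ and is nonzero at $(1,0)$. So $\alpha_1\le2N$. In case (a) we likewise get $\alpha_2\le2N$. In case (b) we get $|\alpha|\le3N$.

Thus $\Omega\times\mathbb R_+^{n-2}$ is a model, where $\Omega=[0,2]^2$ in case (a) and $\Omega=\{a\in\mathbb R_+^2:a_1\le2,\ |a|\le3\}$ in case (b). Taking $T=2n$ gives
$$V\le n\int_\Omega\big(m+1-|a|/2\big)^m\,da\le nm^m\int_\Omega e^{1-|a|/2}\,da.$$
The last integral equals $4e(1-e^{-1})^2<4.35$ in case (a), and $4(e-1-e^{-1/2})<4.45$ in case (b). ∎

### A horizontal family

The evaluation map from the universal family of all free rational curves of degree $2$ is étale. If it has degree at least two, we obtain two distinct local foliations by such curves, and Lemma 6.2(a) applies.

Otherwise it is an open immersion. Then an open set $X^\circ\subset X$ carries a smooth proper fibration $\varphi:X^\circ\to Y$ whose fibres are these curves.

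Call a family *horizontal* if its general member meets $X^\circ$ and is not a fibre, and its locus dominates $Y$. Such families exist because $X$ is rationally connected. Choose one, $\mathcal V$, of minimal degree $d$. Every rational curve meeting a general fibre, other than that fibre, has degree at least $d$.

The members of $\mathcal V$ through a general point $p$ of its locus form a proper variety. Indeed, by minimality and connectedness, a non-integral limit cycle would be supported on the fibre through $p$. Nearby members would then be fibres.

By hypothesis, $\mathcal V$ therefore cannot dominate $X$: it would be locally unsplit, so of degree $2$, and would consist of fibres. Hence its locus is dense in a prime divisor $D$ that dominates $Y$.

A general member lifts to a free curve on a resolution $\tilde D$ of $D$. By properness and bend-and-break, only finitely many members pass through $p$ and any given second point. So the lift is standard. Write its $(-K_{\tilde D})$-degree as $k+1$, where $1\le k\le m$. Then:

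* $\dim\mathcal V=n+k-3$;
* the tangent vectors at $p$ of general members are Zariski dense in a $k$-dimensional cone $K_p\subset T_pD$.

Deformation theory on $X$ gives $\dim\mathcal V\ge n+d-3$. So the integer
$$r:=k+1-d$$
satisfies $1\le r\le k$.

### Combs

Attach $r$ fibres of $\varphi$ at general points of a general member $C$ of $\mathcal V$. The resulting stable maps form a family of dimension $n+k-3+r$. Every component of the space of genus zero stable maps through such a comb has dimension at least
$$n-3+d+2r=n+k-2+r.$$
A small deformation that smooths no node is again a comb of this kind. So some one-parameter deformation smooths at least one node.

Let $S$ be the component of its total space containing $C$, and let $\rho:S\to X$ be the induced map. Then $S$ is a normal surface over a disc with parameter $t$. Its central fibre is $C+F_1+\dots+F_{r'}$ with $1\le r'\le r$. At the node $C\cap F_l$ it has a local equation $xy=t^{\ell_l}$, so $C\cdot F_l=1/\ell_l$.

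Let $\mu\ge1$ be the coefficient of $C$ in $\rho^*D$. The fibre $F_l$ meets $D$ transversally. Taking local intersection numbers at the node gives $1\ge\mu/\ell_l$. Therefore
$$-C^2=\sum_l\frac1{\ell_l}\le\frac r\mu.\tag{6.1}$$

### The case $k=1$

Here $d=r=1$. The combs $C+F$ lie in the closure of a dominating family of curves of degree $3$.

Its general member is standard. The only other free splitting type is $\mathcal O(3)\oplus\mathcal O^{n-1}$. For that type, the one-parameter family of members through a general point would sweep out only a curve, which is absurd.

For general $p\in X$, the comb whose tooth passes through $p$ is a limit of irreducible members through $p$. This holds because the reducible curves form a proper closed subset of the irreducible space of pointed curves, and so contain no component of a general fibre of the evaluation map. Hence the VMRT contains the direction of the fibre through $p$.

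If the VMRT is a union of lines, Lemma 6.2(b) applies. If not, Proposition 3.1 applies. In both cases $V<B$. **From now on assume $k\ge2$.**

### Jets along $D$

Near a general point of $D$, choose coordinates $(\tau,\xi)$ with $D=\{\tau=0\}$ and with $\xi=(\xi_1,\dots,\xi_m)$ pulled back from $Y$. For $p\in D$ and rational $w>0$, let $v_p$ be the monomial valuation in $(\tau,\xi-\xi(p))$ with weights $(w,1,\dots,1)$. Then $A(v_p)=w+m$. Put $c=m-k$.

**Lemma 6.3.** *For very general $p\in D$, a model for $v_p$ is*
$$\big\{(a_0,a,b)\in\mathbb R_+\times\mathbb R_+^k\times\mathbb R_+^c:\ a_0\le2,\ |a|\le d+ra_0\big\},$$
*with weight function $wa_0+|a|+|b|$.*

*Proof.* Write $P\in G_{N,j}$ as $\sum_i\tau^iP_i(\xi)$, where $P_i$ is homogeneous of degree $j-wi$. We claim that
$$P_i\ \text{vanishes on}\ K_p\quad\text{whenever}\quad j-wi>Nd+ri.\tag{6.2}$$

By Lemma 2.2(1), extend a section with initial form $P$ to a holomorphic family $s_{p'}$ with $v_{p'}(s_{p'})\ge j$. Let $C$ be a general member of $\mathcal V$ through $p$. By continuity along $C$, it suffices to prove the vanishing on the tangent vector of $C$ at a general nearby point of $C$. We rename that point $p$, and let $P$ be the weight $j$ part of $s_p$.

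Choose local coordinates $(t,x)$ on $S$ at $p$. Then
$$\rho^*\tau=t^\mu\cdot\text{unit},\qquad\xi(t,x)-\xi(t,0)=x\big(\eta+O(t,x)\big),$$
where $\eta$ is the tangent vector of $C$. Let $p(t)\in D$ be the point with $\xi$-coordinates $\xi(t,0)$. Restricting $s_{p(t)}$ to the fibre $S_t$ defines a section $\tilde s$ of $\rho^*(-NK_X)$ near the central fibre.

Give $t$ weight $w/\mu$ and $x$ weight $1$. All terms of $\tilde s$ have weight at least $j$. The coefficient of $t^{\mu i}x^{j-wi}$ is a nonzero multiple of $P_i(\eta)$.

Suppose $P_i(\eta)\ne0$. Then $h:=\mathrm{ord}_C\tilde s\le\mu i$. The restriction $(\tilde s/t^h)|_C$ vanishes at $p$ to order at least $j-wh/\mu\ge j-wi$. By (6.1),
$$j-wi\le(\mathrm{div}\,\tilde s-hC)\cdot C\le Nd+\frac{hr}\mu\le Nd+ri.$$
This proves (6.2).

Choose linear coordinates $\xi=(a,b)$ such that $K_p$ dominates the $a$-space $\mathbb C^k$. Use the lexicographic order with $b>a>\tau$, and let $b^\beta a^\alpha\tau^i$ be the leading monomial of $P$.

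By Lemma 2.2(2), $\partial_b^\beta P$ lies in $G_N$. It is independent of $b$ and contains $a^\alpha\tau^i$. So (6.2) gives $|\alpha|\le Nd+ri$.

Moreover, $\partial_a^\alpha\partial_b^\beta P$ is a nonzero multiple of $\tau^i$. A section with this initial form vanishes to order exactly $i$ on the fibre of $\varphi$ through $p$. Hence $i\le2N$. ∎

## 7. The remaining integral

Define
$$\Psi(\lambda,T)=n!\int_{\{(a,b)\in\mathbb R_+^k\times\mathbb R_+^c\,:\,|a|\le\lambda\}}(T-|a|-|b|)_+\,da\,db.$$
For $0\le\lambda\le T$, the beta integral gives
$$\Psi(\lambda,T)=\sum_{i=0}^{c+1}\binom ni(T-\lambda)^i\lambda^{n-i}.\tag{7.1}$$
For $\lambda\ge T$ we have $\Psi=T_+^n$.

Apply Lemmas 2.1 and 6.3 with threshold $T+w$, and substitute $a_0=1+x$. For every $T>m$ we get
$$V\le\frac1{T-m}\int_{-1}^1\Psi(k+1+rx,\ T-wx)\,dx.\tag{7.2}$$
By continuity, this holds for all real $w\ge0$.

By Prékopa's theorem, marginals of log-concave functions are log-concave, so $\Psi$ is log-concave. Suppose $c\ge1$, and choose $w=r\,\partial_\lambda\Psi/\partial_T\Psi$, evaluated at $(k+1,T)$. The integrand in (7.2) then has a critical point, hence a maximum, at $x=0$. Therefore
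$$V\le\frac{2\,\Psi(k+1,T)}{T-m}.\tag{7.3}$$

### Case $c=0$

Take $T=m+w/r$ in (7.2) and let $w\to\infty$. Using $(n+rx)^m\le m^me^{1+rx}$, we obtain
$$V\le n\int_{-1}^{1/r}(1-rx)(n+rx)^m\,dx\le\frac{e^2-(r+2)e^{1-r}}r\,nm^m.$$
The coefficient is $e^2-3<4.39$ for $r=1$, and less than $e^2/2$ for $r\ge2$. So $V<B$.

### Case $c\ge3$

Put $l=k+1\ge3$, so that $n=l+c$. Taking $T=n$ in (7.3) gives $V\le2n^n\,\Pi(l,c)$, where
$$\Pi(l,c)=\Pr\Big[\mathrm{Bin}\big(l+c,\tfrac l{l+c}\big)\ge l-1\Big].$$
We need $\Pi(l,c)<9/(4e_m)$.

Hoeffding [Ho, Thm. 5] proved the following. Among sums $\Sigma$ of a fixed number of independent Bernoulli variables with a fixed mean, the binomial law minimizes $\Pr[\Sigma\ge b]$ for each integer $b\le\mathbb E\Sigma$. Appending a sure failure or a sure success shows that $\Pi$ is nonincreasing in both arguments.

Let $J=\max(l,c)$. Then $\Pi(l,c)\le\Pi_J:=\max\{\Pi(J,3),\Pi(3,J)\}$, and $m\le2J-1$. In each range below, we evaluate $\Pi_J$ at the left end and $9/(4e_{2J-1})$ at the right end.

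| $J$ | 3 | 4 | 5 | 6–7 | 8–11 | 12–21 | ≥22 |
|---|---|---|---|---|---|---|---|
| $\Pi_J<$ | .891 | .876 | .865 | .857 | .846 | .836 | .827 |
| $9/(4e_{2J-1})>$ | .904 | .883 | .871 | .858 | .847 | .837 | .8277 |

So $V<B$.

### Case $c\in\{1,2\}$ in low dimension

Take $T=m+\frac43$ in (7.3). For $c=1$ and $m=3$, this gives $V\le481.5<486=B$.

For $c=2$ we have $m\ge4$, and (7.3) gives
$$\frac V{nm^m}\le\frac3{2e_{m-1}}\left(\frac{(m-1)^2}{m(m+1)}+\frac{7(m-1)}{3m}+\frac{392}{81}\right).$$
For $m=4,\dots,10$, the right side is less than
$$4.455,\quad4.448,\quad4.449,\quad4.451,\quad4.455,\quad4.458,\quad4.461$$
respectively. So $V<B$ in these dimensions.

### Case $c=1$, $m\ge4$, or $c=2$, $m\ge11$

Take $w=r$ and $T=m+\frac32$ in (7.2). Put
$$\phi(x)=\frac{\Psi(k+1+x,\ m+\frac32-x)}{nm^m}.$$
It suffices to prove $\frac1r\int_{-r}^r\phi<6.75$. This follows from the two estimates
$$\int_{-1}^1\phi<6.75,\qquad\phi(x)+\phi(-x)<6.75\quad(1\le x\le r).\tag{7.4}$$

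Apply the inequality $\lambda^j/j!\le g(j)e^{\lambda-j}$ to each term of (7.1). With $y=(c+\frac12-2x)_+$, we get
$$\phi(x)\le\sum_{i=0}^{c+1}\gamma_i\phi_i(x),\qquad\phi_i(x)=e^{\min(1-c+x,\ 3/2-x)}\,\frac{y^i}{i!},$$
where
$$\gamma_0=\frac{e_m}e<1,\qquad\gamma_1=1,\qquad\gamma_2=\frac e{e_{m-1}},\qquad\gamma_3=\frac{e^2}{e_{m-1}e_{m-2}}.$$
Let $I_i=\int_{-1}^1\phi_i$.

For $c=1$,
$$I_0=2e^{3/4}-e^{1/2}-e^{-1}\approx2.2174,\quad I_1=2e^{3/4}-\tfrac{11}{2e}\approx2.2107,\quad I_2=4e^{3/4}-\tfrac{137}{8e}\approx2.1681.$$
By (2.1), $\gamma_0<1-\frac1{2m+2}$ and $\gamma_2<1+\frac1{2m-2}\le\frac76$. Hence
$$\int_{-1}^1\phi<6.597+\frac{2.17}{m^2-1}<6.75.$$

For $c=2$,
$$I_0=1-e^{-2}<0.865,\qquad I_1=\tfrac52-\tfrac{13}2e^{-2}<1.621,$$
$$I_2=\tfrac{41}8-\tfrac{185}8e^{-2}<1.996,\qquad I_3=\tfrac{493}{48}-\tfrac{983}{16}e^{-2}<1.957.$$
For $m\ge11$ we have $\gamma_2<1.05$ and $\gamma_3<1.105$. Hence $\int_{-1}^1\phi<6.745$.

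It remains to prove the second estimate in (7.4). For $x\ge1$ we have $\phi(x)\le(m+\frac12)^n/(nm^m)\le e^{1/2}<1.65$.

For $x\le-1$ we have $y\ge c+\frac52$ and $\phi_i=e^{5/4-c/2}\,e^{-y/2}y^i/i!$. Maximize each term separately on this range of $y$. This gives
$$\phi(x)\le e^{3/4}\big(4.5\,e^{-7/4}+\tfrac76\cdot8e^{-2}\big)<5\qquad(c=1),$$
$$\phi(x)\le e^{1/4}\big((5.5+1.05\cdot10.125)\,e^{-9/4}+1.105\cdot36e^{-3}\big)<5\qquad(c=2).$$
This proves (7.4) and completes the proof of Proposition 6.1. ∎

## 8. Proof of Theorem 1.2

**Dimension $n\ge4$.** Since $X\not\cong\mathbb P^n$, every locally unsplit dominating family has degree between $2$ and $n$.

* If some such family has degree in $[3,n-1]$, apply Proposition 4.1.
* Otherwise $l_X\in\{2,n\}$. If some such family has degree $n$, apply Proposition 5.1.
* In the remaining case, apply Proposition 6.1.

Thus $V\le B_n$, and equality forces $X\cong\mathbb P^2\times\mathbb P^{n-2}$.

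**Dimension $3$.** We may assume $(-K_X)^3\ge48$. By the Iskovskikh–Mori–Mukai classification [IP, Ch. 12], there are three possibilities.

1. $X$ is extremal. Then $V\le(-K_X)^3=48$.
2. $X$ is the blow-up of a line in $\mathbb P^3$. Then $V<\frac32\cdot27<48$ by (F4).
3. $X$ is one of the six threefolds in the table below.

In the table, $V_7$ is the blow-up of $\mathbb P^3$ at a point $o$, with exceptional plane $E$. The last column is $f(t)=\big((-K_X-tD)|_D\big)^2$.

| $X$ | $D$ | $f(t)$ |
|---|---|---|
| $V_7$ | $E$ | $(2+t)^2$ |
| $\mathbb P_{\mathbb P^2}(\mathcal O\oplus\mathcal O(2))$ | negative section | $(1+2t)^2$ |
| $\mathbb P^1\times\mathbb F_1$ | $\mathbb P^1\times(-1)$-curve | $4(1+t)$ |
| $V_7$ blown up along a line in $E$ | strict transform of $E$ | $(1+2t)^2$ |
| $V_7$ blown up along the strict transform of a line through $o$ | strict transform of $E$ | $(2+t)^2-1$ |
| $\mathbb P_{\mathbb P^1\times\mathbb P^1}(\mathcal O\oplus\mathcal O(1,1))$ | negative section | $2(1+t)^2$ |

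In each case $(-K_X-tD)|_D$ is ample for $t\ge0$. So $3f(t)\,dt$ is a model for $\mathrm{ord}_D$. Lemma 2.1, which holds in every dimension, gives with $T=\frac32$
$$V\le6\int_0^{3/2}\big(\tfrac32-t\big)f(t)\,dt<44.$$

**Equality.** In every dimension, $V=B_n$ forces $X$ to be extremal, so that $L^n=(-K_X)^n$. Now
$$(-K_X)^n-L^n=\sum_{i=0}^{n-1}(-K_X-L)\cdot(-K_X)^i\cdot L^{n-1-i}.$$
This is positive unless the nef class $-K_X-L$ vanishes. Hence $L=-K_X$.

Conversely, the extremal manifolds are homogeneous, hence Kähler–Einstein, and have anticanonical volume $B_n$. So the bound is attained. ∎
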